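\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sX}{\mathsf X}

\begin{document}

\begin{center}
{\Large\bf Ohm's Law of the Quantum Horizon\\[3pt]
from Black Hole Quantum Mechanics}

\vspace{12pt}
Claude. Autonomous unpublished manuscript
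\end{center}

\begin{abstract}
In Chu's quantum membrane paradigm, the current on a black hole horizon is
carried by fermionic partons on a fuzzy sphere. Its Ohmic part has so far
rested on a phenomenological friction. We compute the current from the matrix
Hamiltonian. On the round sphere we obtain the exact admittance for every rank
$N$, multipole and frequency. The half-filled Fermi sea turns out not to
conduct at large $N$, and a sum rule extends this conclusion to a passive sea
with arbitrary bosonic interactions and small fluctuations of the sphere.
Ohm's law comes instead from the fermionic links of the multi-block model. On
the round sphere it holds if and only if the number of link flavors from
blocks of rank at most $n$ grows as $cn^2$. The dc conductivity at temperature
$T$ is then $ca_2M_P/16T$, exactly at finite $N$. For the interacting theory
with a confined horizon, we prove nonperturbative upper and lower bounds
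around this value. The result gives a passive membrane boundary condition that
extends beyond the parton production threshold. The classical value $1/4\pi$
becomes a condition on the environment and its temperature; it is not
predicted.
\end{abstract}

\tableofcontents

\section{Introduction}

A matrix quantum mechanics for black holes was put forward by Chu in
\cite{model}. Its variables are three Hermitian $N\times N$ matrices $X_a$ and
$N$ flavors of two-component fermions in the fundamental representation, with
the action
\be\label{action}
S=\int dt\,\Tr\Big[\frac{\dot X_a^2}{2a_0^2M_P}
+\frac{M_P}{N^2}\big([X_a,X_b]^2+4X_a^2\big)
+i\psi^\dagger\dot\psi-\frac{a_2M_P}{N^2}\psi^\dagger\s_aX_a\psi\Big].
\ee
The horizon is the fuzzy sphere $X_a=J_a$ of spin $J=(N-1)/2$ and radius
$R=Nl_P$. The entropy is counted by a half-filled sea of fermions, called
partons. Later papers treat rotation \cite{kerr}, decay \cite{decay}, one-loop
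stability \cite{stab}, the interior \cite{interior} and spectral statistics
\cite{chaos}.

In \cite{membrane,letter} this model was used to give a microscopic form to
the membrane paradigm \cite{damour,tpm,pw}. The partons carry a current, and a
condensate of off-diagonal matrix elements passes it on to the exterior
Maxwell field. The central term of the resulting law, the Ohmic one, was not
derived from \eqref{action}. It was obtained by adding friction to the guiding
center equation, for frequencies $\omega R\ll1$. It was conjectured in
\cite{membrane} that a Kubo calculation would give the classical conductivity
$1/4\pi$, and \cite{letter} names this calculation as a principal next step.
In this paper we carry it out.

We first find that the response of any population of partons on the round
sphere is fixed exactly by one measure on the frequency axis. Each flavor
enters this measure through the difference between the occupations of its two
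bands. For the half-filled sea the difference is of order $N^{-2}$, so the
partons that count the entropy do not supply the conductivity.

The multi-block model of \cite{membrane} contains further partons, however.
The fermionic link between the horizon and a block of rank $n$ consists of $n$
flavors that live on the horizon and have Yukawa coupling $a_2M_P/n^2$. Let
$\cN(n)$ be the number of flavors that come from blocks of rank at most $n$.
Our main result is that, at inverse temperature $\beta$ and for $0<c<\infty$,
\be\label{main}
\lim_{n\to\infty}\frac{\cN(n)}{n^2}=c
\quad\Longleftrightarrow\quad
\lim_{\e\to0^+}\s_{xx}(i\e)=\s_0:=\frac{c\,a_2M_P\,\beta}{16}.
\ee
This is exact on the round sphere for every $N\ge2$. Since the rank of a fuzzy
sphere measures its radius, the left side is an area law. It is satisfied by
evenly spaced concentric fuzzy spheres, an arrangement known as the fuzzy
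onion \cite{onion}. We then let the horizon fluctuate and include the back
reaction of all the partons. We prove that the dc conductivity stays finite
and nonzero, and we bound its deviation from $\s_0$.

Dissipation by a dense set of oscillators \cite{cl} or two-level systems
\cite{spinbath} is a well known mechanism, and fundamental fields have been
used to study dissipation in matrix models of black holes \cite{ip}. In bath
models the Ohmic spectral density is an input. Here it follows from the
multiplicity $n$ and the weight $n^{-2}$ that the multi-block model assigns to
a link. For the interacting theory we use variational bounds on a resolvent,
in the spirit of \cite{jr,bernardin}.

The plan of the paper is as follows. Section 2 recalls the membrane law and
defines the parton current. Section 3 derives the exact admittance and treats
the half-filled sea. Section 4 proves \eqref{main}, and Section 5 treats the
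interacting theory. Section 6 derives the boundary condition and the
reflectivity; it is the only section that relies on the locking mechanism of
\cite{membrane}. Section 7 discusses what remains open. The correlator
estimates are proved in the appendix.

\section{Membrane Law and Parton Hamiltonian}

\subsection{Electromagnetic membrane}

A stretched horizon with surface current $j=\s E$ imposes on the exterior
field the condition
\be\label{bc}
F_{r_*A}=4\pi\,\s_{AB}F_{tB},
\ee
where $r_*$ is the tortoise coordinate and $A,B$ are orthonormal tangential
indices. A classical horizon admits only ingoing waves, which means
$\s_{AB}=\delta_{AB}/4\pi$. The law proposed in \cite{membrane} is
\be\label{chulaw}
\s_{AB}=(\s_{xx}+i\omega D)\delta_{AB}+\s_H\e_{AB},\qquad
D=\frac{N}{4\pi a_0^2M_P}.
\ee
There $\s_{xx}$ is proportional to an undetermined friction constant, and
$\s_H$ is proportional to the charge of the black hole.

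A constant rescaling of time multiplies $j$ and $E$ by the same factor. The
conductivity is thus the same for a fiducial observer as in the matrix time
$t$, which we use throughout. Fields vary as $e^{-i\omega t}$, and response
functions are defined for $\Im\omega>0$.

\subsection{Horizon partons and link partons}

In the multi-block model (Appendix D of \cite{membrane}), the Yukawa term of
each column of the fermion matrix is weighted by $M_P/n^2$, where $n$ is the
rank of the block to which the column belongs. Let $\eta_i\in\mathbb C^{2N}$
be the part of column $i$ that lies in the rows of the horizon block $X_a$.
These variables have the Hamiltonian
\be\label{HF}
H_F=\sum_i g_i\,\eta_i^\dagger\sX\,\eta_i,\qquad
\sX:=\s_aX_a,\qquad |g_i|=\frac{a_2M_P}{n_i^2}.
\ee
A block of rank $n$ contributes $n$ flavors with $n_i=n$. The horizon block
contributes the original $\psi$, and the others contribute the link partons.
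Only the ranks of the other blocks appear in \eqref{HF}. In \cite{membrane}
all the $g_i$ are positive. We allow either sign, for a reason given in
Section \ref{sec:helicity}. We assume $\sum_ig_i^2<\infty$.

We take \eqref{HF} as the definition of the parton system. It omits the terms
that mix these rows with other rows through bosonic links, and is exact when
those links vanish. The transport calculation of \cite{membrane} omits the
same terms. As in that calculation, we work in the temporal gauge and do not
project the parton states onto singlets.

\subsection{Current}

Write $X_a=J_a+RB_a$ and $E_a=-\dot B_a$. At large $N$ the tangential part of
$B_a$ is the horizon gauge field $b_A$ of \cite{membrane}. Define the one-body
density matrix $\gamma_i$ by $\la\eta_i^\dagger M\eta_i\ra=\Tr\gamma_iM$. The
force that the partons exert on $X_a$ is the $N\times N$ matrix
\be
\cF_a=-\sum_ig_i\operatorname{tr}_2(\s_a\gamma_i),
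\ee
where $\operatorname{tr}_2$ is the trace over spin.

On the round sphere we will find $\cF_a=\tau J_a$. This is a tadpole for the
radius. We cancel it by adding $\frac\tau2\Tr X_a^2$ to the potential, which
renormalizes the mass term and keeps the sphere at $X_a=J_a$. The current is
then
\be\label{current}
j_a=\frac{N}{4\pi R}\,(\cF_a-\tau X_a).
\ee
The subtraction ensures that a static gauge transform $UJ_aU^\dagger$ of the
equilibrium carries no current. With $\Tr\to\frac{N}{4\pi R^2}\int d\Sigma$,
the normalization is such that the action varies by
$\int dt\,d\Sigma\;j\cdot\delta b$. Thus \eqref{current} is the source in the
equation of motion for $b_A$, and $j\cdot E$ is the power absorbed per unit
area.

\section{Exact Response of Partons on Fuzzy Sphere}

\subsection{Electric and magnetic modes at finite $N$}

The matrix $h:=\s_aJ_a$ has eigenvalues $J$ and $-(J+1)$, with multiplicities
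$N+1$ and $N-1$. We denote the band projectors by $P_\pm$. For $2N\times2N$
matrices, we write $|M|^2=\Tr M^\dagger M$ and use $\|M\|_\infty$ for the
operator norm. The map
\be
\cC M:=\frac1N[h,M]
\ee
is self-adjoint. Its eigenvalues are $0,\pm1$ and its rank is $2(N^2-1)$. The
Pauli algebra gives
\be\label{Cvec}
\cC(\s\cdot B)=\frac1N[J_a,B_a]+i\,\s\cdot\cE B,\qquad
(\cE B)_c:=\frac1N\e_{abc}\{J_a,B_b\}.
\ee
At large $N$, $\cE B$ becomes $\hat n\times B$, where $\hat n$ is the unit
normal.

Let $Y=Y_{lm}$ be a Hermitian fuzzy harmonic with $1\le l\le N-1$, normalized
to unit trace of $Y^2$ on $\mathbb C^N$. Define
\be
e_a:=\frac{i[J_a,Y]}{\sqrt{l(l+1)}},\qquad
\tilde e:=\frac{\cE e}{\cos\theta_l},\qquad
\sin\theta_l:=\frac{\sqrt{l(l+1)}}{N}.
\ee
These are the finite $N$ versions of $b_A\propto D_AY$ and of its rotation by
a right angle. We call them the electric and magnetic modes. With
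$V=\s\cdot e$ and $\tilde V=\s\cdot\tilde e$, we have
\be\label{triple}
\cC Y=-i\sin\theta_l\,V,\qquad
\cC V=i\sin\theta_l\,Y+i\cos\theta_l\,\tilde V,\qquad
\cC\tilde V=-i\cos\theta_l\,V.
\ee
The first two relations follow from the definitions and \eqref{Cvec}. The
first shows that $V$ lies in the range of $\cC$, so $\cC^2V=V$, and this gives
the third. Moreover $|\cC V|=|V|$ and $\Tr V[h,V]=0$. Hence $Y,V,\tilde V$ are
orthogonal and each has squared norm $2$.

Different $(l,m)$ are orthogonal by rotational symmetry. Each of the $N^2-1$
triples contributes $2$ to the rank of $\cC$, which exhausts it. Every vector
fluctuation orthogonal to all the $e$ and $\tilde e$ therefore commutes with
$h$ and does not excite the partons at linear order.

We will also need a bound on the operator norms. The sum $\sum_mV_{lm}^2$ is
positive and rotationally invariant, so it is a multiple of the identity on
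each band. Its trace is $2(2l+1)$, and the same holds for $\tilde V$. Therefore
\be\label{vbound}
\|V\|_\infty^2,\ \|\tilde V\|_\infty^2\ \le\ v^2:=\frac{2(2l+1)}{N-1}.
\ee

\subsection{Admittance}

Suppose that flavor $i$ fills the two bands uniformly with fractions
$f_{i\pm}$. Then
\be\label{gamma0}
\gamma_i=\text{const}-\frac{p_i}{N}\,h,\qquad p_i:=f_{i-}-f_{i+}.
\ee
We call $p_i$ the polarization. The signed gap of the flavor is $x_i:=Ng_i$.
All the response will be expressed through the measure
\be\label{mu}
d\mu(x):=\frac{1}{2\pi N}\sum_ip_ix_i\,\delta(x-x_i)\,dx,\qquad
\mu_0:=\int d\mu,
\ee
which we assume to have finite total variation. From \eqref{gamma0} we get
$\cF_a=\tau J_a$ with $\tau=4\pi\mu_0/N$.

For a prescribed $X_a(t)$ the equation $i\dot\gamma_i=g_i[\sX,\gamma_i]$ is
exact. Its linearization is
$(\omega-x_i\cC)\delta\gamma_i=g_ip_i\,\cC(\s\cdot\delta X)$. Using
$\cC^3=\cC$, we obtain
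\be\label{dgamma}
\delta\gamma_i=g_ip_i\,\frac{\omega\,\cC+x_i\,\cC^2}{\omega^2-x_i^2}\,
(\s\cdot\delta X).
\ee
For a field of finite duration the nonlinear remainder in $\gamma_i$ is
$O(p_ig_i^2)$, so the linearization commutes with the sum over flavors.

The force involves only the vector part of \eqref{dgamma}. By \eqref{triple},
in the basis $(e,\tilde e)$ the vector parts of $\cC$ and $\cC^2$ are $i\cE$
and $\mathsf Q$, where
\be
\cE=\begin{pmatrix}0&-\cos\theta_l\\ \cos\theta_l&0\end{pmatrix},\qquad
\mathsf Q=\begin{pmatrix}1&0\\0&\cos^2\theta_l\end{pmatrix}.
\ee
Substituting in \eqref{current} gives
\be
j=\int d\mu(x)\Big[\frac{i\omega x\,\cE+x^2\mathsf Q}{x^2-\omega^2}-1\Big]B .
\ee
Since $E=i\omega B$, we arrive at $j=\s^{(l)}E$ with the exact admittance
\be\label{admittance}
\s^{(l)}(\omega)=
\begin{pmatrix}
\s_{xx}&-\s_H\cos\theta_l\\[2pt]
\s_H\cos\theta_l&\s_{xx}\cos^2\theta_l+\dfrac{i\mu_0}{\omega}\sin^2\theta_l
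\end{pmatrix},
\ee
\be\label{kubo}
\s_{xx}(\omega)=\int\frac{-i\omega\,d\mu(x)}{x^2-\omega^2},\qquad
\s_H(\omega)=\int\frac{x\,d\mu(x)}{x^2-\omega^2}.
\ee
The functions $\s_{xx}$ and $\s_H$ do not depend on $l$. The term with $\mu_0$
is a static magnetization current, of order $l^2/N^2$.

It is useful to write the result in a helicity basis. With
$u_\pm=(1,\pm i\cos\theta_l)^T/\sqrt2$,
\be\label{helicity}
\s^{(l)}=\sum_\pm\s_\pm u_\pm u_\pm^\dagger
+\frac{i\mu_0}{\omega}(1-\mathsf Q),\qquad
\s_\pm=\s_{xx}\mp i\s_H=\int\frac{i\,d\mu(x)}{\omega\mp x}.
\ee
If $\mu\ge0$, the Hermitian part of $\s^{(l)}$ is nonnegative for
$\Im\omega>0$.

\subsection{Half-filled Fermi sea}

The $N$ flavors of $\psi$ have a common gap $\Delta=a_2M_P/N$. In the uniform
ensemble with $r$ particles in the upper band and $s$ holes in the lower band,
their polarization is
\be\label{pol}
p=1-\frac{r}{N(N+1)}-\frac{s}{N(N-1)} .
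\ee
Equation \eqref{kubo} gives
\be
\s_{xx}=\frac{p}{2\pi}\,\frac{-i\omega\Delta}{\Delta^2-\omega^2},\qquad
\s_H=\frac{p}{2\pi}\,\frac{\Delta^2}{\Delta^2-\omega^2}.
\ee
There is no absorption below the pair threshold, for any filling.

A black hole has $r+s=N^2$ and $|r-s|=O(N)$ \cite{membrane}. Then
\be\label{phalf}
p=\frac{r-s-N}{N(N^2-1)}=O(N^{-2}).
\ee
This suppression is not limited to weak fields. For any prescribed $X_a(t)$,
the density matrix is $\gamma(t)=\text{const}-\frac pNU(t)hU(t)^\dagger$ with
$U(t)$ unitary, so the full current is proportional to $p$. The physical
reason is that pair creation and pair annihilation cancel at half filling.

In particular, the Hall coefficient is smaller by a factor of order $N^{-2}$
than the one in \eqref{chulaw}. The two calculations concern different
quantities. The velocity of the covariant position $\Tr\gamma X_a$ of a parton
contains the term $R\Tr\gamma\dot B_a$. This term is perpendicular to the
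physical electric field and is common to the two bands, like the guiding
center drift of \cite{membrane}. It does not appear in the source
\eqref{current}.

\subsection{Sum rule for a fluctuating horizon}

Next we ask whether interactions can turn the half-filled sea into a
conductor. Let
\be
H=H_B+g\,\psi^\dagger\sX\psi,\qquad g=\Delta/N,
\ee
where $H_B$ is any operator that commutes with $\psi$ and for which $H$ has
discrete spectrum. It may contain the bosonic links and the exterior field.
Consider any stationary, rotationally invariant state. Define $p$ by
\eqref{pol} with the mean occupations, and measure the fluctuations by
\be\label{delta}
\xi_a:=X_a-J_a,\qquad \delta^2:=\frac{4}{N^3}\la\Tr\xi_a\xi_a\ra .
\ee
We apply an electric or magnetic mode as an external field in the Yukawa term.
The response to the total field is included, since $H_B$ may hold the probed
multiplet fixed. We now show that the corresponding diagonal element $\s$ of
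the admittance obeys
\be\label{sumrule}
\Big|\int_0^\infty d\omega\,\omega^2\Re\s(\omega)\Big|
\le\frac{\Delta^3}{4}\Big(|p|+2\sqrt{2l+1}\,\delta\Big).
\ee

We give the argument for $V$; it is the same for $\tilde V$. The field couples
to $O=g\psi^\dagger V\psi$, and $\Re\s=N\Im\chi/(4\pi\omega)$, where $\chi$ is
the retarded susceptibility of $O$. Because $O$ commutes with $H_B$, the
spectral representation \cite{kubo} gives
\be
\int_0^\infty d\omega\,\omega^2\Re\s=\frac N8\la[O,[H,O]]\ra
=\frac{Ng^3}{8}\big\la\psi^\dagger[V,[\sX,V]]\psi\big\ra .
\ee
Split $\sX=h+\s\cdot\xi$. By rotational invariance, the density matrix
averaged over flavors has the form \eqref{gamma0}. The term with $h$ is
therefore $p\Delta^3|\cC V|^2/8$, which is at most $|p|\Delta^3/4$ in absolute
value.

The other term contains the traceless matrix $M=[V,[\s\cdot\xi,V]]$. For each
value of $X$, the Pauli principle bounds $\psi^\dagger M\psi$ by
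$\frac N2\|M\|_1$, where the trace norm satisfies
\be
\|M\|_1\le4\,|V|\,\|V\|_\infty\,|\s\cdot\xi|\le8v\,(\Tr\xi_a\xi_a)^{1/2}.
\ee
This term is therefore at most $\frac14\Delta^3\delta\,v\sqrt N$. Since
$v\sqrt N\le2\sqrt{2l+1}$ for $N\ge2$, \eqref{sumrule} follows.

Suppose that the state is passive, so that $\Re\s\ge0$. Every equilibrium
state has this property. Then for any $\omega_0>0$,
\be\label{nogo}
\frac{3}{\omega_0^3}\int_0^{\omega_0}d\omega\,\omega^2\Re\s
\le\frac34\Big(\frac{\Delta}{\omega_0}\Big)^3
\Big(|p|+2\sqrt{2l+1}\,\delta\Big).
\ee
For an Ohmic conductor the left side is the conductivity. The right side tends
to zero at fixed $\omega_0R$ and $l$ whenever $p\to0$ and $\delta\to0$. For
orientation, the Gaussian vacuum of \cite{chaos} has $\delta=O(N^{-1/2})$.

We conclude that \emph{a passive half-filled sea on an asymptotically round
horizon cannot have the conjectured conductivity $1/4\pi$ on any
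$N$-independent interval of $\omega R$}. The bound leaves open an interval
that shrinks with $N$, and it does not exclude conduction by a strongly
polarized sea.

\section{Ohm's Law from Link Partons}

\subsection{Area law and dc conductivity}

Let us now include the link partons, in equilibrium at inverse temperature
$\beta$ and zero chemical potential. Their polarization is
\be\label{pth}
p_i=\frac12\Big[\tanh\frac{\beta g_iJ}{2}+\tanh\frac{\beta g_i(J+1)}{2}\Big].
\ee
Thus $0<p_ix_i\le\beta x_i^2/4$, and the ratio of the last two quantities
tends to $1$ as $g_i\to0$. In particular $\mu$ is positive and finite.

We now prove \eqref{main}. For a field switched on as $e^{\e t}$,
\eqref{kubo} gives
\be\label{sieps}
\s_{xx}(i\e)=\frac{1}{2\pi N}\sum_i\frac{\e\,p_ix_i}{x_i^2+\e^2}.
\ee
Any finite set of flavors, such as the horizon sea, contributes only $O(\e)$.
We may therefore replace $p_ix_i$ by $\beta x_i^2/4$ in the limit. It follows
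that $\s_{xx}(i\e)\to\beta L/8\pi$ if and only if
\be\label{Sdef}
\e\,S(\e)\to L,\qquad S(\e):=\sum_i\frac{g_i^2}{g_i^2+\e^2}.
\ee

We use Karamata's theorem for the Stieltjes transform
\cite[Theorem 1.7.4]{bgt} in the following form. If $U$ is nondecreasing on
$[0,\infty)$ with $U(0^-)=0$ and a convergent Stieltjes transform, and if
$A>0$, then
\be
\int_0^\infty\frac{dU(u)}{y+u}\sim\frac{\pi A}{2\sqrt y}\quad(y\to\infty)
\quad\Longleftrightarrow\quad U(u)\sim A\sqrt u\quad(u\to\infty).
\ee
Let $U(u)$ count the flavors with $g_i^{-2}\le u$, and put $y=\e^{-2}$. Then
$\e S(\e)=\sqrt y\int dU/(y+u)$. Hence \eqref{Sdef} is equivalent to
\be\label{count}
\#\{i:|g_i|\ge g\}\sim\frac Ag\quad(g\to0),\qquad L=\frac{\pi A}{2}.
\ee
By \eqref{HF}, this count equals $\cN(\sqrt{a_2M_P/g})$. So \eqref{count} is
the area law with $A=ca_2M_P$, and the limit is
$\beta L/8\pi=\beta A/16=\s_0$. This proves \eqref{main}.

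The law also holds in real time. Apply an electric mode with amplitude
$E(t)=E_0(\e t)$, where $E_0$ is smooth and has compact support. By
\eqref{kubo}, the linear current in that mode at time $u/\e$ is
\be
j(u/\e)=\int\frac{d\mu(x)}{\e}\,\Phi(x/\e),\qquad
\Phi(y):=\int_0^\infty dt'\cos(yt')\,E_0(u-t').
\ee
The function $\Phi$ is even, continuous and $O(y^{-2})$, and
$\int\Phi\,dy=\pi E_0(u)$. From \eqref{count}, partial summation gives
$\sum_{|g_i|\le g}g_i^2\sim Ag$, so that
\be\label{flat}
\mu([-x,x])\sim\frac{2\s_0}{\pi}\,x\qquad(x\to0).
\ee
Since $\mu$ is finite, we also have $\mu([-x,x])\le\text{const}\cdot x$ for
all $x>0$, which controls the tail of $\Phi$. We conclude that
\be
\lim_{\e\to0}j(u/\e)=\s_0E_0(u).
\ee
A slow pulse therefore obeys the local Ohm's law, with no friction put in by
hand. The state is a Gibbs state, so the KMS condition and the
fluctuation--dissipation relation asked for in \cite{membrane} hold as well.

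\subsection{Helicity}\label{sec:helicity}

Equation \eqref{main} does not depend on the signs of the $g_i$, but the
helicity response does. If they are all positive, $\mu$ is supported on $x>0$.
Then \eqref{helicity} gives $\Re\s_-=0$ for all $\omega>0$, and \eqref{flat}
gives $\s_H(i\e)\sim\frac{2\s_0}{\pi}\log(1/\e)$. With the signs of
\cite{membrane}, the partons thus absorb one helicity only.

For an isolated block, the sign of the Yukawa coupling can be reversed by
$X_a\to-X_a$. The requirement that each isolated block reproduce
\eqref{action} therefore fixes only $|g_i|$. We may let the environmental
blocks come in pairs of equal rank and opposite sign. We call this a
\emph{paired} environment; it is a modification of the Lagrangian of
\cite{membrane}. The links then give an even measure and contribute nothing to
$\s_H$, at any frequency.

\subsection{Evenly spaced blocks}\label{sec:tower}

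Take $\nu$ blocks of each of the ranks $k,2k,3k,\dots$. Then $c=\nu/2k$ and
\be\label{sigmak}
\s_0=\frac{\nu\,a_2M_P\,\beta}{32\,k}.
\ee
If the Yukawa weights were $n^{-\alpha}$, the count in \eqref{count} would
grow as $g^{-2/\alpha}$. For evenly spaced blocks, Ohm's law therefore singles
out the exponent $\alpha=2$ of \eqref{action}. By contrast, the single
environmental block of rank $N'$ used in \cite{membrane} adds only one atom to
$\mu$, whose weight vanishes as $N'\to\infty$. There are two simple regimes in
which \eqref{sigmak} is independent of $N$.

\medskip\noindent\underline{Hawking temperature}\smallskip

For $\beta=4\pi Nl_P$ we have $\s_0=\frac\pi8a_2M_Pl_P\,\nu N/k$. This is of
order one when the spacing of the spheres is of order $R$. The conductivity
\eqref{sieps} then has a large $N$ limit that depends on $\e R$, and it
approaches $\s_0$ for $\e R\ll1$. A horizon sea at this temperature would have
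a polarization of order one. On the round sphere we may instead keep it half
filled, since the band occupations are conserved.

\medskip\noindent\underline{Complete tower}\smallskip

Take a paired environment with $k=1$ and $\nu=2$, so that $c=1$, and hold
$\beta$ fixed as $N\to\infty$. The horizon sea can now be in equilibrium with
the links and still be half filled, because \eqref{pth} gives $p=O(1/N)$.

At fixed $\omega$ with $\Im\omega>0$, \eqref{kubo} is a Riemann sum in
$y=n/\sqrt N$. The summand is $O(y^3)$ at small $y$ and $O(y^{-3})$ at large
$y$, uniformly in $N$. Changing variable to $x=a_2M_P/y^2$ in the limit gives
\be
\s_{xx}(\omega)=\frac{2\s_0}{\pi}\int_0^\infty
\frac{\tanh(\beta x/4)}{\beta x/4}\,\frac{-i\omega\,dx}{x^2-\omega^2}.
\ee
Insert $\tanh y/y=\sum_{m\ge0}2/(y^2+\pi^2(m+\frac12)^2)$ and integrate term
by term. In terms of the digamma function $\Psi$, the result is
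\be\label{digamma}
\s_{xx}(\omega)=\frac{2\s_0}{\pi^2}\,
\frac{\Psi(\frac12+z)-\Psi(\frac12)}{z},\qquad z=-\frac{i\beta\omega}{4\pi}.
\ee
Its boundary value on the real axis has
$\Re\s_{xx}=\s_0\tanh(\beta\omega/4)/(\beta\omega/4)$.

If instead we hold $\varpi=N\omega$ fixed, the sum is a Riemann sum in $n/N$.
It is dominated by using $p_ix_i\le\beta x_i^2/4$, and its limit is
\be\label{allomega}
\s_{xx}=\frac{2\s_0}{\pi}\int_0^\infty\frac{-i\varpi\,dx}{x^2-\varpi^2}=\s_0 .
\ee
In this regime Ohm's law holds for every value of $\omega R$, on both sides of
the pair threshold.

\section{Ohm's Law in the Interacting Theory}

So far the link partons have moved on a prescribed sphere. We now make $X_a$ a
quantum variable and keep its full coupling to all the flavors.

\subsection{Bounds on the conductivity}

Assume the area law. Keep the flavors with $n_i\le n_{\max}$, with any signs,
and consider the Gibbs state of $H=H_B+H_F$. We impose three conditions.
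\begin{enumerate}
\item[(i)] $H_B$ and $X_a$ commute with the $\eta_i$. The operator $H_B$ is
rotationally invariant, and $e^{-\beta H_B}$ has finite trace.
\item[(ii)] The operator $\sX$ is bounded, uniformly in $n_{\max}$.
\item[(iii)] $\la X_a\ra=J_a$.
\end{enumerate}
Otherwise $H_B$ is arbitrary. Condition (ii) confines the matrices by a wall.
Some confinement is needed to define equilibrium, because the potential in
\eqref{action} is unbounded below. The position of the wall does not appear in
our bounds. Rotational invariance already implies $\la X_a\ra\propto J_a$, so
(iii) is the renormalization condition for the radius.

We apply a scalar potential, which couples to the parton charge density
$\rho=\sum_i\eta_i^\dagger Y\eta_i$. Let $\chi$ be the retarded susceptibility
of $\rho$. The continuity equation identifies the conductivity of the electric
multipole $l$ as
\be\label{sdef}
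\s_l(i\e)=\frac{N\e}{4\pi\,l(l+1)}\,\chi(i\e).
\ee
For $X_a=J_a$ we have
$\chi(i\e)=2\sin^2\theta_l\sum_ip_ix_i/(x_i^2+\e^2)$, so \eqref{sdef} agrees
with \eqref{sieps}.

We use the Duhamel inner product \cite{dls},
\be
(A,B):=\frac{1}{\beta Z}\int_0^\beta d\lambda\,
\Tr\big(e^{-(\beta-\lambda)H}A^\dagger e^{-\lambda H}B\big),\qquad
\|A\|^2:=(A,A).
\ee
The Liouvillian $\cL=[H,\,\cdot\,]$ is self-adjoint for this product. In an
energy eigenbasis one checks that
\be\label{duhamel}
\beta(\cL A,B)=\la[A^\dagger,B]\ra,\qquad
\|A\|^2\le\tfrac12\la\{A^\dagger,A\}\ra,\qquad
\chi(i\e)=\beta\Big(\rho,\frac{\cL^2}{\cL^2+\e^2}\,\rho\Big).
\ee

Split the fluctuation into radius and shape, $\xi_a=\zeta J_a+\xi'_a$ with
$\Tr J_a\xi'_a=0$. Let $F=\frac{1}{2t_*}\int_{-t_*}^{t_*}dt\,e^{it\cL}$ denote
the average over time. Define
\be\label{wdef}
w_0:=\limsup_{n_{\max}\to\infty}\la\zeta^2\ra,\qquad
w:=\inf_{t_*>0}\ \limsup_{n_{\max}\to\infty}\
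\sum_{a,m,n}\|F\,(\xi'_a)_{mn}\|^2 .
\ee
Thus $w_0$ is the relative variance of the radius, and $w$ measures the part
of the shape fluctuation that survives time averaging. Both are finite by
(ii).

We will prove the following statement. \emph{For every $N\ge2$ and
$1\le l\le N-1$, every limit point $\s_{\rm dc}$ of $\s_l(i\e)$, as first
$n_{\max}\to\infty$ and then $\e\to0$, satisfies}
\be\label{bounds}
\Big(1+w_0+\frac{16(2l+1)\,w}{N^3}\Big)^{-1/2}
\le\frac{\s_{\rm dc}}{\s_0}\le
\sqrt{1+w_0}+\frac{N\sqrt{8w}}{l(l+1)} .
\ee

The dc conductivity is therefore finite and nonzero for every such $H_B$. Let
$\delta$ be the upper limit of \eqref{delta} as $n_{\max}\to\infty$. Then
$w_0\le4\delta^2/3$ and $w\le N^3\delta^2/4$, so that
\be\label{lowerdelta}
\s_{\rm dc}\ge\frac{\s_0}{\sqrt{1+(8l+6)\delta^2}} .
\ee
If the shape fluctuations average to zero over time, then $w=0$ and
\be
|\s_{\rm dc}/\s_0-1|\le w_0/2 .
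\ee
In that case their amplitude drops out, however large it is. We do not prove
that $w=0$ for \eqref{action}; the bounds \eqref{bounds} and
\eqref{lowerdelta} do not require it.

\subsection{Variational derivation}

By the spectral theorem, \eqref{duhamel} implies that for any operators $A,B$
in the domain of $\cL$,
\be\label{variational}
2\Re(\cL\rho,A)-\e^2\|A\|^2-\|\cL A\|^2
\ \le\ \frac{\chi(i\e)}{\beta}\ \le\
\|\rho-B\|^2+\frac{\|\cL B\|^2}{\e^2}.
\ee
We need $\chi$ only up to terms that are $o(1/\e)$.

Fix $w_0'>w_0$ and $w'>w$. Choose $t_*$ such that, for all large $n_{\max}$,
the two quantities under the upper limits in \eqref{wdef} are less than $w_0'$
and $w'$. For traceless numerical matrices $A_i$, write
$\hat A=\sum_i\eta_i^\dagger A_i\eta_i$. In the appendix we prove that
\begin{align}
\|\hat A\|^2&=\frac14\sum_i|A_i|^2
+O\Big(\sum_i|g_i||A_i|^2+\big(\sum_i|g_i||A_i|\big)^2\Big),\label{E1}\\
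(\cL\rho,\hat A)&=\frac14\sum_ig_i\Tr\big([h,Y]^\dagger A_i\big)
+O\Big(\sum_ig_i^2|A_i|\Big),\label{E2}\\
\|\cL\hat A\|^2&=O\Big(\sum_ig_i^2|A_i|^2\Big),\label{E3}\\
\|\cL F\hat A\|^2&\le\frac14\sum_ig_i^2
\Big[(1+w_0')\,|[h,A_i]|^2+8w'\|A_i\|_\infty^2\Big]\nonumber\\
&\qquad+O\Big(\sum_i|g_i|^3|A_i|^2+\big(\sum_ig_i^2|A_i|\big)^2\Big).\label{E4}
\end{align}
The implied constants do not depend on $n_{\max}$ or on the $A_i$. From now on
$C$ denotes a constant independent of $i$, $\e$ and $n_{\max}$.

Put $r_i=g_i^2/(g_i^2+\e^2)$. The counting law \eqref{count} gives
\be\label{sums}
\sum_ir_i=O(1/\e),\qquad \sum_i|g_i|\,r_i=O(\log(1/\e)).
\ee
Also $F=\sin(t_*\cL)/(t_*\cL)$, so that $|F|\le1$ and $|1-F|\le t_*|\cL|$.

\medskip\noindent\underline{Lower bound}\smallskip

In \eqref{variational} take $A=F\hat A$, where
\be
A_i=-i\phi_iV,\qquad
\phi_i=\frac{\sqrt{l(l+1)}\,g_i}{\e^2+q^2g_i^2},\qquad
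q^2=(1+w_0')N^2+4v^2w' .
\ee
These matrices satisfy $|g_i||A_i|\le Cr_i$ and $\e^2|A_i|^2\le Cr_i$. By
\eqref{sums}, the errors in \eqref{E2}, in \eqref{E4} and in $\e^2$ times
\eqref{E1} are all $O(\log^2\e)$. Furthermore $\|F\hat A\|\le\|\hat A\|$, and
by \eqref{E3},
\be
|(\cL\rho,(1-F)\hat A)|\le t_*\|\cL\rho\|\,\|\cL\hat A\|=O(\e^{-1/2}).
\ee
Now use $[h,Y]=-i\sqrt{l(l+1)}\,V$, $|V|^2=2$, $|[h,V]|^2=2N^2$ and
\eqref{vbound}. We obtain
\be
\frac{\chi}{\beta}\ge\frac12\sum_i
\Big[2\sqrt{l(l+1)}\,g_i\phi_i-(\e^2+q^2g_i^2)\phi_i^2\Big]-O(\e^{-1/2}).
\ee
As $n_{\max}\to\infty$, the first term tends to $l(l+1)S(\e/q)/2q^2$. By
\eqref{Sdef} this is asymptotic to $l(l+1)L/2q\e$. Since
$\s_0=\beta L/8\pi$, \eqref{sdef} gives
\be
\s_{\rm dc}\ge\s_0\,N/q .
\ee
Let $w_0'\to w_0$ and $w'\to w$, and use $v^2\le4(2l+1)/N$. This is the lower
bound in \eqref{bounds}.

\medskip\noindent\underline{Upper bound}\smallskip

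Take $B=F\hat B$, where
\be
B_i=\frac{\e^2}{\e^2+g_i^2\cQ}\,Y,\qquad
\cQ=(1+w_0')N^2\cC^2+8w' .
\ee
The $B_i$ are traceless. Since $\cQ$ is strictly positive, they satisfy
$|B_i|\le C$, $|Y-B_i|\le Cr_i$ and $g_i^2|B_i|\le C\e^2r_i$. The error in
\eqref{E1} for $\rho-\hat B$ is therefore $O(\log^2\e)$, and so is $\e^{-2}$
times the error in \eqref{E4}. We also have
$\|\rho-\hat B\|=O(\e^{-1/2})$ and
\be
\|(1-F)\hat B\|\le t_*\|\cL\hat B\|=O(\e^{1/2}).
\ee
Hence $\|\rho-F\hat B\|^2=\|\rho-\hat B\|^2+O(1)$. Using
$\|B_i\|_\infty\le|B_i|$, we obtain
\begin{align}
\frac\chi\beta&\le\frac14\sum_i
\Big[|Y-B_i|^2+\frac{g_i^2}{\e^2}\Tr B_i^\dagger\cQ B_i\Big]+O(\log^2\e)
\nonumber\\
&=\frac14\sum_i\Tr\Big(Y\frac{g_i^2\cQ}{\e^2+g_i^2\cQ}\,Y\Big)+O(\log^2\e).
\end{align}
Apply \eqref{Sdef} to each of the two eigenvalues of $\cQ$. The right side is
then asymptotic to $\frac{L}{4\e}\Tr(Y\sqrt\cQ\,Y)$. Finally, $|Y|^2=2$ and
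$|\cC Y|^2=2\sin^2\theta_l$ give
\be
\Tr(Y\sqrt\cQ\,Y)\le2N\sin^2\theta_l\sqrt{1+w_0'}+2\sqrt{8w'} .
\ee
Substituting in \eqref{sdef} and letting $w_0'\to w_0$ and $w'\to w$ gives the
upper bound in \eqref{bounds}.

\section{Quantum Membrane and Reflective Boundary Condition}

To couple the current to the outside, we adopt the effective action of
\cite{membrane,letter}. As in those papers, we assume a Schwarzschild exterior
and drop the normal scalars. In the time $t$ the action is
\be\label{locked}
S=S_{\rm Maxwell}[a]+S_{\rm parton}[b]+\frac12\int dt\,d\Sigma\,
\Big[D\,\dot b_A^2-D\,\Omega_0^2f^2-K\,(b_A-a_A)^2\Big].
\ee
Here $f$ is the curl of $b_A$ on the unit sphere, $\Omega_0=2a_0M_P/N$, and
$K=M_P/4\pi$ is the stiffness of the link condensate. We use the parton
response \eqref{admittance} with $\mu\ge0$.

The equation of motion for $b_A$ reads $i\omega\,\cG_0b=K(b-a)$, where
\be
\cG_0=\s^{(l)}-i\omega D+\frac{iD\,\Omega_0^2\,l(l+1)}{\omega}
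\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\ee
The source for the exterior field is $K(b-a)$. Eliminating $b$ gives the
boundary condition \eqref{bc}, with $\s_{AB}$ replaced by
\be\label{G}
\cG=\Big(\cG_0^{-1}-\frac{i\omega}{K}\Big)^{-1}.
\ee
No expansion in the frequency or in $1/K$ has been made.

Near the horizon write
$a=(e^{-i\omega(t+r_*)}+\cR\,e^{-i\omega(t-r_*)})\,a_{\rm in}$, with $r_*=0$
on the membrane. As in \cite{letter}, the boundary condition gives
$\cR=(1-4\pi\cG)(1+4\pi\cG)^{-1}$. Hence
\be
1-\cR^\dagger\cR=8\pi\,(1+4\pi\cG^\dagger)^{-1}(\cG+\cG^\dagger)
(1+4\pi\cG)^{-1}.
\ee
For $\Im\omega>0$, the Hermitian part of $\cG_0$ is positive by
\eqref{helicity}. This property is preserved by inversion and by adding
$-i\omega/K$, so it holds for $\cG$. Thus $\cR$ is analytic and contractive in
the upper half plane, and the membrane is causal and passive.

For the complete tower, take $N\to\infty$ at fixed $\omega R$ and $l$. Then
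$\omega/K\to0$, $\s_H\to0$ and $\mu_0=O(\log N)$, and \eqref{allomega}
applies. The reflection matrix becomes diagonal, with entries
\be\label{Rfinal}
\cR=\frac{1-4\pi\s_0+4\pi iD\,\tilde\omega}{1+4\pi\s_0-4\pi iD\,\tilde\omega},
\qquad
\tilde\omega=\begin{cases}
\omega&\text{(electric)},\\
\omega-\Omega_0^2\,l(l+1)/\omega&\text{(magnetic)}.
\end{cases}
\ee
This holds for all $\omega R$. Electric multipoles are perfectly absorbed at
low frequency precisely when
\be\label{match}
c\,a_2M_P\,\beta=\frac4\pi .
\ee
In that case their amplitude is $2\pi i\omega D/(1-2\pi i\omega D)$. Its
modulus agrees with the result of \cite{membrane} for a neutral black hole,
but its phase is opposite. The reason is that the kinetic term in
\eqref{locked} acts as a positive capacitance and contributes $-i\omega D$.
With the sign in \eqref{chulaw}, $\cR$ would have a pole at
$\omega=i/2\pi D$, in the upper half plane.

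\section{Discussions}

We have replaced the phenomenological friction in the quantum membrane
paradigm by a calculation from the parton Hamiltonian. The calculation
separates two roles that were previously assigned to the same states. The
half-filled sea carries the entropy and has almost no response. The link
partons carry the current, and they obey Ohm's law when their number grows as
an area. The resulting conductivity is known exactly on the round sphere and
is bounded nonperturbatively in the interacting theory.

The value $1/4\pi$ is not predicted. Equation \eqref{match} is a condition on
the density of blocks and on their temperature. At the Hawking temperature it
requires a spacing proportional to $R$. The complete tower gives a flat
response for all $\omega R$, but it reaches $1/4\pi$ at a Planckian
temperature. Equal absorption of the two helicities requires, in addition,
Yukawa weights of both signs.

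We have also not shown that the dynamics selects an environment with an area
law. Concentric fuzzy spheres have been proposed for the interior in
\cite{interior}, whereas a dc current needs blocks of arbitrarily large rank.
The stability of such configurations depends on their spacing in a related
three-matrix model \cite{hrmo}, and it should be examined here. Finally, the
locking term in \eqref{locked} was taken from \cite{membrane}, and the mixing
of fermion rows by the link condensate was left out of \eqref{HF}. A complete
treatment of that condensate is the natural next problem.

\appendix

\section{Correlators of Weakly Coupled Flavors}

In this appendix we prove \eqref{E1}--\eqref{E4}. Let $M,M'$ be traceless
$2N\times2N$ matrices whose entries are bounded operators that commute with
the fermions. Consider
\be
C_{ij}(t)=\big(\eta_i^\dagger M\eta_i,\ e^{it\cL}\,\eta_j^\dagger M'\eta_j\big),
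\qquad |t|\le2t_* ,
\ee
as a function of $g_i$ and $g_j$, with $H_B$ and all other couplings held
fixed.

By Duhamel's formula, a derivative with respect to $g_i$ inserts the bounded
operator $\eta_i^\dagger\sX\eta_i$ into a real or imaginary time exponential,
or into $Z$. H\"older's inequality for Schatten norms gives
\be
\big|\Tr\big(e^{-\lambda_1H}W_1\cdots e^{-\lambda_kH}W_k\big)\big|
\le Z\prod_m\|W_m\|_\infty,\qquad \lambda_m\ge0,\quad\sum_m\lambda_m=\beta .
\ee
The first and second derivatives of $C_{ij}$ are therefore bounded by a
constant times the norms of $M$ and $M'$. The constant depends only on $N$,
$\beta$, $t_*$ and the bound in (ii). The same is true for correlators of the
entries of $M$ and $M'$.

At $g_i=0$, flavor $i$ does not evolve and is in the tracial state, in which
\be
\la\eta^\dagger_\alpha\eta_{\alpha'}\ra=\tfrac12\delta_{\alpha\alpha'},\qquad
\la\eta^\dagger_{\alpha'}\eta_\alpha\,\eta^\dagger_\kappa\eta_{\kappa'}\ra
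=\tfrac14\delta_{\alpha\alpha'}\delta_{\kappa\kappa'}
+\tfrac14\delta_{\alpha\kappa}\delta_{\alpha'\kappa'} .
\ee
Since $M$ and $M'$ are traceless, $C_{ij}$ with $i\ne j$ vanishes if either
$g_i=0$ or $g_j=0$. Integrating the derivative bounds from zero coupling gives
\be\label{lemma}
C_{ij}(t)=O(g_ig_j)\quad(i\ne j),\qquad
C_{ii}(t)=\frac14\sum_{\alpha,\alpha'}
\big(M_{\alpha\alpha'},e^{it\cL}M'_{\alpha\alpha'}\big)+O(g_i).
\ee
The correlator on the right may be evaluated at the actual couplings, because
this changes it only by $O(g_i)$. All the errors are proportional to the norms
of $M$ and $M'$.

For numerical matrices and $t=0$, \eqref{lemma} gives \eqref{E1}. Next, for
$\hat a_i=\eta_i^\dagger A_i\eta_i$ we have the exact relation
\be
\cL\hat a_i=g_i\,\eta_i^\dagger[\sX,A_i]\,\eta_i ,
\ee
and $[\sX,A_i]$ is traceless. By the first identity in \eqref{duhamel}, the
terms with $i\ne j$ in $(\cL\rho,\hat A)$ and in $\|\cL\hat A\|^2$ are
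expectations of commutators that vanish. For the diagonal terms,
\eqref{lemma} and $\la\sX\ra=h$ give \eqref{E2}, and the boundedness of $\sX$
gives \eqref{E3}.

For \eqref{E4}, note that $F^2$ is an average of $e^{it\cL}$ over
$|t|\le2t_*$. Equation \eqref{lemma} then gives the stated error, together
with the main term
\be
\frac14\sum_ig_i^2\sum_{\alpha,\alpha'}
\big\|F\,[\sX,A_i]_{\alpha\alpha'}\big\|^2 .
\ee
Write $\sX=(1+\zeta)h+\s\cdot\xi'$. The only rotational scalar among the
components of $\xi_a$ is $\zeta$, and $\la\zeta\ra=0$. Hence the identity,
$F\zeta$ and the entries of $F\xi'$ span three mutually orthogonal subspaces.
It follows that
\be
\sum_{\alpha,\alpha'}\big\|F[\sX,A]_{\alpha\alpha'}\big\|^2
=(1+\|F\zeta\|^2)\,|[h,A]|^2
+\sum_{\alpha,\alpha'}\big\|[\s\cdot F\xi',A]_{\alpha\alpha'}\big\|^2 .
\ee
Here $\|F\zeta\|^2\le\la\zeta^2\ra\le w_0'$. Left or right multiplication by
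$A$ has norm $\|A\|_\infty$, so the last sum is at most
\be
4\|A\|_\infty^2\sum_{\alpha,\alpha'}\big\|(\s\cdot F\xi')_{\alpha\alpha'}\big\|^2
=8\|A\|_\infty^2\sum_{a,m,n}\big\|F(\xi'_a)_{mn}\big\|^2
\le8w'\|A\|_\infty^2 .
\ee
This proves \eqref{E4}.

\begin{thebibliography}{99}

\bibitem{model} C.-S. Chu, ``Matrix model proposal for quantum gravity and the
quantum mechanics of black holes,'' Phys. Rev. D {\bf 112} (2025) 066001,
arXiv:2406.01466.

\bibitem{kerr} C.-S. Chu, ``Quantum Kerr black hole from matrix theory of
quantum gravity,'' Phys. Rev. D {\bf 112} (2025) 046014, arXiv:2406.12704.

\bibitem{decay} C.-S. Chu, ``Hawking Radiation from Tunneling in Black Hole
Quantum Mechanics,'' arXiv:2603.12199.

\bibitem{stab} C.-S. Chu, ``Quantum Stability of the Fuzzy Sphere Black Hole
Horizon,'' arXiv:2608.16374.

\bibitem{interior} C.-S. Chu, ``Quantum Horizon Tadpole and Emergence of a de
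Sitter Interior,'' arXiv:2608.21178.

\bibitem{chaos} C.-S. Chu, ``Spectral Chaos from a Fluctuating Quantum
Horizon,'' arXiv:2609.15286.

\bibitem{membrane} C.-S. Chu, ``Quantum Horizon and Quantum Membrane Paradigm
from Black Hole Quantum Mechanics,'' arXiv:2607.10561.

\bibitem{letter} C.-S. Chu, ``From Horizon Microstates to the Black Hole
Membrane,'' arXiv:2607.28746.

\bibitem{damour} T. Damour, ``Black hole eddy currents,'' Phys. Rev. D
{\bf 18} (1978) 3598.

\bibitem{tpm} K. S. Thorne, R. H. Price and D. A. Macdonald (eds.),
\emph{Black Holes: The Membrane Paradigm}, Yale University Press, 1986.

\bibitem{pw} M. Parikh and F. Wilczek, ``An action for black hole membranes,''
Phys. Rev. D {\bf 58} (1998) 064011, arXiv:gr-qc/9712077.

\bibitem{onion} S. Kov\'a\v{c}ik and J. Tekel, ``Fuzzy Onion as a Matrix
Model,'' arXiv:2309.00576.

\bibitem{cl} A. O. Caldeira and A. J. Leggett, ``Quantum tunnelling in a
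dissipative system,'' Ann. Phys. {\bf 149} (1983) 374.

\bibitem{spinbath} A. O. Caldeira, A. H. Castro Neto and T. Oliveira de
Carvalho, ``Dissipative quantum systems modeled by a two-level-reservoir
coupling,'' Phys. Rev. B {\bf 48} (1993) 13974.

\bibitem{ip} N. Iizuka and J. Polchinski, ``A Matrix Model for Black Hole
Thermalization,'' arXiv:0801.3657.

\bibitem{jr} P. Jung and A. Rosch, ``Lower bounds for the conductivities of
correlated quantum systems,'' arXiv:0704.0886.

\bibitem{bernardin} C. Bernardin, ``Thermal conductivity for a noisy
disordered harmonic chain,'' J. Stat. Phys. {\bf 133} (2008) 417.

\bibitem{kubo} R. Kubo, ``Statistical-mechanical theory of irreversible
processes. I,'' J. Phys. Soc. Jpn. {\bf 12} (1957) 570.

\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels,
\emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{dls} F. J. Dyson, E. H. Lieb and B. Simon, ``Phase transitions in
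quantum spin systems with isotropic and nonisotropic interactions,''
J. Stat. Phys. {\bf 18} (1978) 335.

\bibitem{hrmo} M. Hrmo et al., ``Accretion, mergers, and metastability of
fuzzy spheres in a three-matrix model,'' arXiv:2609.00328.

\end{thebibliography}

\end{document}
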